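# A short proof of the Blanchard–Griso shell theorem without geometric rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard and Griso introduced a simplified model for thin nonlinearly elastic shells. They proved that it has minimizers and that, in the bending regime, its rescaled minimum has the same limit as the rescaled infimum of the three-dimensional energy. We give a short, self-contained proof under the same hypotheses. It uses no geometric rigidity theorem, no Korn inequality and no Lipschitz truncation. Compactness comes from a single harmonic replacement on the whole shell.

## 1. The theorem

Greek indices take the values 1, 2, and $\|\cdot\|$ is the $L^2$ norm. The positive constants $c,C$ do not depend on the half-thickness $\delta$.

**Geometry.** Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Let $\gamma_0\subset\partial\omega$ be nonempty and relatively open, with finitely many components. Let $\phi:\overline\omega\to\mathbb R^3$ be an injective $C^2$ immersion, and fix a $C^2$ extension of it. Put
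$$a_\alpha=\partial_\alpha\phi,\qquad n=\frac{a_1\times a_2}{|a_1\times a_2|},\qquad M=(a_1|a_2|n),\qquad \Phi(s,s_3)=\phi(s)+s_3n(s).$$
There are a bounded open set $N\supset\overline\omega$ and $\delta_0\in(0,1]$ such that $\Phi$ is a $C^1$ diffeomorphism near $\overline N\times[-\delta_0,\delta_0]$. Write
$$j=\det\nabla\Phi=j_0(s)+s_3j_1(s)+s_3^2j_2(s).$$
The shell is $S_\delta=\Phi(\omega\times(-\delta,\delta))$, for $\delta\le\delta_0$. Points of $\Omega=\omega\times(-1,1)$ are written $(s,t)$.

**The three-dimensional problem.** Let $E(F)=\frac12(F^TF-I)$. Let $W$ be a continuous function on symmetric $3\times3$ matrices such that
$$W(E)\ge c|E|^2,\qquad W(E)=Q(E)+o(|E|^2)\quad\text{as }E\to0,\tag{1}$$
where $Q$ is a quadratic form, necessarily positive definite. Given $f,g\in L^2(\omega;\mathbb R^3)$, set
$$J_\delta(v)=\int_{S_\delta}W(E(\nabla v))-\int_{S_\delta}f_\delta\cdot(v-\mathrm{id}),\qquad f_\delta\circ\Phi=\delta^2f+s_3g .$$
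Call $v\in H^1(S_\delta;\mathbb R^3)$ *admissible* if $\det\nabla v>0$ a.e. and $v=\mathrm{id}$ on $\Phi(\gamma_0\times(-\delta,\delta))$. Let $m_\delta$ be the infimum of $J_\delta$ over admissible maps.

**The simplified problem.** Let
$$\mathcal A=\{(y,R)\in H^1(\omega;\mathbb R^3)\times H^1(\omega;SO(3)):\ y=\phi,\ R=I\text{ on }\gamma_0\}.$$
For such a pair put $D_\alpha=R^T\partial_\alpha y-a_\alpha$ and $K_\alpha=R^T\partial_\alpha R$, and define
$$Z_{\alpha\beta}=\tfrac12(D_\alpha\cdot a_\beta+D_\beta\cdot a_\alpha),\qquad X=D_1\cdot a_2-D_2\cdot a_1,$$
$$\Gamma_{\alpha\beta}=\tfrac12(K_\alpha n\cdot a_\beta+K_\beta n\cdot a_\alpha),\qquad P=K_1a_2-K_2a_1 .$$
Let $\zeta$ be the tangent vector with $\zeta\cdot a_\alpha=D_\alpha\cdot n$. Let $\mathcal A_0\subset\mathcal A$ consist of the pairs with $D=(D_1,D_2)=0$, that is, with $\nabla y=R\nabla\phi$.

For a symmetric $2\times2$ matrix $\Sigma$ and $\xi\in\mathbb R^3$, put $\mathcal Q(\Sigma,\xi)=j_0Q(E)$, where $E$ is the symmetric matrix with
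$$a_\alpha\cdot Ea_\beta=\Sigma_{\alpha\beta},\qquad 2a_\alpha\cdot En=\xi\cdot a_\alpha,\qquad n\cdot En=\xi\cdot n.$$
The load functional is
$$\mathcal L(y,R)=\int_\omega\big(2j_0f+\tfrac23j_1g\big)\cdot(y-\phi)+\tfrac23\int_\omega j_0\,g\cdot(R-I)n .$$
We write the warping of [1] as $\bar v(s,s_3)=\delta^2R(s)z(s,s_3/\delta)$. Then $z$ ranges over the Hilbert space
$$\mathcal H=\Big\{z\in L^2(\omega;H^1(-1,1))^3:\ \int_{-1}^1z\,dt=0,\ \int_{-1}^1t\,z\cdot a_\alpha\,dt=0\Big\},$$
with norm $\|\partial_tz\|$. The simplified energy [1, (7.5)], defined on $\mathcal A\times\mathcal H$, is given by
$$\delta^{-3}J^s_\delta(y,R,z)=\int_\Omega\mathcal Q\Big(t\Gamma+\frac Z\delta,\ \partial_tz+\frac\zeta\delta\Big)+\|P\|^2+\frac{\|X\|^2}{\delta^2}-\mathcal L(y,R).$$
Here the norms of $P$ and $X$ are taken on $\omega$. The limit energy [1, (8.1)], defined on $\mathcal A_0\times\mathcal H$, is
$$\mathcal J(y,R,z)=\int_\Omega\mathcal Q(t\Gamma,\partial_tz)-\mathcal L(y,R).$$
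Put $m^s_\delta=\inf J^s_\delta$ and $m=\inf\mathcal J$.

**Theorem** (Blanchard–Griso [1, Theorems 7.1, 8.1, 9.1]). *The infima $m^s_\delta$ and $m$ are attained, and*
$$\lim_{\delta\to0}\frac{m_\delta}{\delta^3}=\lim_{\delta\to0}\frac{m^s_\delta}{\delta^3}=m.$$
*Every sequence of minimizers of $J^s_\delta$ with $\delta\to0$ has a subsequence that converges strongly in $H^1\times H^1\times\mathcal H$ to a minimizer of $\mathcal J$, and along which $\|D\|=o(\delta)$.*

This is the load scaling $\kappa=2$, the only one for which [1] proves convergence. For fixed $\delta$, changing $\kappa$ only multiplies $(f,g)$ by a constant, so the existence statement covers every $\kappa$.

**A misprint in [1].** Our moment condition says $\int s_3\,R^T\bar v\cdot a_\alpha\,ds_3=0$. This is the condition used in the proofs of [1, Proposition 5.2 and Theorem 10.1], but the displayed definition in [1, §5] omits $R^T$.

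The factor is necessary. Take the flat plate $(0,2)\times(0,1)$, clamped at $s_1=0$, with $f=e_1$ and $g=0$. Bend it isometrically so that $R=(e_3|e_2|-e_1)$ for $s_1>1$. On that part, add $\lambda(s_1-1)e_1$ to $y$ and take $\bar v=\lambda s_3e_3$, which the misprinted condition allows. Then $Z$, $X$ and $R^T\partial_3\bar v+\zeta$ vanish there, and $J^s_\delta\to-\infty$ as $\lambda\to+\infty$.

## 2. Earlier proofs and what is new

The proof in [1] imports from [2] a decomposition of shell deformations, two nonlinear Korn inequalities, and the form of the limit strain. These rest on the geometric rigidity theorem of Friesecke, James and Müller [3].

The shortest earlier route I know to the three-dimensional limit is that of [3] for plates and of Friesecke, James, Mora and Müller [4] for shells. It applies the rigidity theorem on cells of size $\delta$ and compares the rotations on neighbouring cells. The rigidity theorem itself is proved using Lipschitz truncation, harmonic replacement, Korn's inequality, a Whitney covering and a weighted Poincaré inequality. The recovery sequence then needs a second truncation theorem, for $H^2$ maps.

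What is new here is the proof. It has four simplifications.

1. **One harmonic replacement suffices.** We need only an interior estimate whose constant is independent of the domain (Lemma 1), so we apply it to the whole shell at once. A pointwise cofactor inequality replaces truncation, and the Christoffel identity replaces Korn's inequality. No approximating rotations are constructed.
2. **No estimate up to the boundary is needed for compactness.** Extension by the identity makes the clamped edge interior. The global $H^1$ regularity of the limit rotation is read off from the limit strain.
3. **The simplified model is an ordinary penalty method.** One inequality, (5), gives existence, convergence of minima and strong convergence of minimizers.
4. **The recovery sequence preserves orientation by one averaging estimate**, (16). This replaces the case analysis in [1, Lemma C].

Several ideas are borrowed, and are proved again below.

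- Harmonic replacement through Piola's identity, and the Bochner identity, come from [3]. An estimate like Lemma 1 is an intermediate step there, obtained with truncation and Korn's inequality.
- The indicator function in Step 4 of §5 and the quadratic ansatz in §6 also come from [3].
- The algebra in §3, the elimination of the warping, and smoothing by cut-off and convolution follow [1].

In related work, Conti, Dolzmann and Müller [5] propose approximation by regular maps as an alternative to rigidity on manifolds. Harmonic functions on an enlarged shell are used in [6], together with truncation, to study rigidity constants.

We use only textbook facts: Sobolev extension and trace theorems, the Poincaré and Rellich theorems, Piola's identity, and elementary properties of the Laplacian. We also use the following fact without further mention. If $h_k$ is uniformly bounded and tends to $h$ in measure, and $g_k\to g$ weakly (or strongly) in $L^2$, then $h_kg_k\to hg$ in the same sense.

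## 3. The simplified model

**Algebra.** The linear maps $D\mapsto(Z,X,\zeta)$ and $(K_1,K_2)\mapsto(\Gamma,P)$ are injective. This is clear for the first. For the second, the $K_\alpha$ are skew, so
$$P\cdot n=K_2n\cdot a_1-K_1n\cdot a_2,\qquad P\cdot a_\alpha=K_\alpha a_2\cdot a_1 .$$
Thus $(\Gamma,P)$ determines the six numbers $K_\alpha n\cdot a_\beta$ and $K_\alpha a_2\cdot a_1$, which determine $K_1,K_2$. By compactness of $\overline\omega$,
$$|D|\le C(|Z|+|X|+|\zeta|),\qquad |\nabla R|\le C(|\Gamma|+|P|).\tag{2}$$
If $\nabla y=R\nabla\phi$ with $R\in H^1_{\rm loc}$, then $P=0$, because $\partial_1\partial_2y=\partial_2\partial_1y$ and $\partial_1a_2=\partial_2a_1$.

Completing the square in $\xi$ gives
$$\mathcal Q(\Sigma,\xi)=q(\Sigma)+\mathcal Q(0,\xi-\ell\Sigma).\tag{3}$$
Here $q$ is a positive definite quadratic form and $\ell$ is linear, and both depend continuously on $s\in\overline\omega$. On $\mathcal A$ define
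$$\mathcal I(y,R)=\tfrac23\int_\omega q(\Gamma)+\|P\|^2-\mathcal L(y,R).$$
On $\mathcal A_0\times\mathcal H$ we have
$$\delta^{-3}J^s_\delta=\mathcal J=\mathcal I+\int_\Omega\mathcal Q(0,\partial_tz-t\ell\Gamma).$$
The last term vanishes for $z=\frac12(t^2-\frac13)\ell\Gamma\in\mathcal H$. Hence
$$\delta^{-3}m^s_\delta\le m=\inf_{\mathcal A_0}\mathcal I\le\mathcal I(\phi,I)=0.\tag{4}$$

**The penalty inequality.** On $\mathcal A\times\mathcal H$, put $\sigma=\partial_tz-t\ell\Gamma+\delta^{-1}(\zeta-\ell Z)$. By (3),
$$\delta^{-3}J^s_\delta=\mathcal I+\delta^{-2}\int_\omega\big(2q(Z)+X^2\big)+\int_\Omega\mathcal Q(0,\sigma).$$
Integration by parts and the moment condition give
$$\int_{-1}^1(1-t^2)\,\sigma\cdot a_\alpha\,dt=\frac4{3\delta}(\zeta-\ell Z)\cdot a_\alpha .$$
So $\|\zeta\|\le C(\delta\|\sigma\|+\|Z\|)$. With (2), this yields
$$\delta^{-3}J^s_\delta\ \ge\ \mathcal I+c\,\delta^{-2}\|D\|^2+c\,\|\partial_tz-t\ell\Gamma\|^2.\tag{5}$$

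**Existence.** Since $R$ is bounded, Poincaré's inequality gives $\|y\|_{H^1}+|\mathcal L|\le C(1+\|D\|)$. By (2) and (5), on the set $\{J^s_\delta\le0\}$ we therefore have
$$\|y\|_{H^1}+\|R\|_{H^1}+\|\partial_tz\|+\delta^{-1}\|D\|\le C.\tag{6}$$
If a sequence in $\mathcal A$ converges weakly in $H^1\times H^1$, the rotations converge in $L^2$ and are uniformly bounded. So the limit lies in $\mathcal A$, and $D_\alpha,K_\alpha$ converge weakly in $L^2$. Thus $J^s_\delta$ and $\mathcal I$ are sequentially weakly lower semicontinuous. By (6), $m^s_\delta$ is attained. This holds for every $\delta\le1$.

**Convergence.** Let $(y_\delta,R_\delta,z_\delta)$ be minimizers, with $\delta\to0$. By (6), a subsequence converges weakly to some $(y,R,z)\in\mathcal A_0\times\mathcal H$. By (4) and (5),
$$m\le\mathcal I(y,R)\le\liminf\mathcal I(y_\delta,R_\delta),\qquad \mathcal I(y_\delta,R_\delta)\le\delta^{-3}m^s_\delta\le m .$$
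So $\delta^{-3}m^s_\delta$ and $\mathcal I(y_\delta,R_\delta)$ both tend to $\mathcal I(y,R)=m$, and the last two terms of (5) tend to zero. In particular $\|D\|=o(\delta)$.

Now $\mathcal I+\mathcal L$ is the square of an equivalent Hilbert norm of $(K_1,K_2)\in L^2$. Hence the $K_\alpha$ converge strongly. It follows that $(y_\delta,R_\delta)\to(y,R)$ in $H^1\times H^1$ and $\partial_tz_\delta\to t\ell\Gamma$ in $L^2$. Therefore $\mathcal J(y,R,z)=m$.

This proves every assertion of the theorem except $\delta^{-3}m_\delta\to m$.

## 4. Harmonic replacement

**Lemma 1.** *Let $U\subset\mathbb R^3$ be bounded and open, and let $U_r=\{x:B(x,r)\subset U\}$. Let $v\in H^1(U;\mathbb R^3)$ satisfy $\det\nabla v>0$ a.e. and $E(\nabla v)\in L^2(U)$. Then there is a harmonic map $w:U\to\mathbb R^3$ such that, for all $r>0$,*
$$\|\nabla v-\nabla w\|_{L^2(U)}+r\|\nabla^2w\|_{L^2(U_r)}\le C\|E(\nabla v)\|_{L^2(U)} .$$
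*The constant $C$ is absolute.*

*Proof.* Let $F$ have positive determinant and singular values $\lambda_i$. The product $\lambda_i\lambda_k$ lies between $\lambda_i^2$ and $\lambda_k^2$. So all the numbers $|\lambda_i-1|$ and $|\lambda_i\lambda_k-1|$ are at most $\max_l|\lambda_l^2-1|\le2|E(F)|$. By the singular value decomposition,
$$\operatorname{dist}(F,SO(3))+|F-\operatorname{cof}F|\le C|E(F)|.\tag{7}$$
In particular $\operatorname{cof}\nabla v\in L^2$. Piola's identity $\operatorname{div}\operatorname{cof}\nabla v=0$ passes from smooth maps to $H^1$ maps because the cofactor is quadratic. It can therefore be tested against $H^1_0(U)$.

Choose $\psi\in H^1_0(U;\mathbb R^3)$ such that $w=v-\psi$ is harmonic. Then
$$\|\nabla\psi\|^2=\int_U\nabla v:\nabla\psi=\int_U(\nabla v-\operatorname{cof}\nabla v):\nabla\psi .$$
With $d=\operatorname{dist}(\nabla w,SO(3))$, inequality (7) gives
$$\|\nabla\psi\|+\|d\|\le C\|E(\nabla v)\|.$$
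It remains to prove
$$r^2|\nabla^2w(x)|^2\le Cr^{-3}\int_{B(x,r)}d^2\qquad(x\in U_r),\tag{8}$$
since integrating (8) over $U_r$ completes the proof.

By scaling, take $x=0$ and $r=1$. Put $e=E(\nabla w)$ and $\eta=\int_{B_1}|e|$. Since $w$ is harmonic,
$$\Delta e=\sum_k(\partial_k\nabla w)^T\partial_k\nabla w,\qquad\text{so}\qquad|\Delta e|\le\Delta\operatorname{tr}e=|\nabla^2w|^2 .$$
Testing the last equality with a cut-off function gives $\int_{B_{3/4}}|\nabla^2w|^2\le C\eta$. The mean value property of $\nabla^2w$ then gives
$$|\Delta e|\le|\nabla^2w|^2\le C\eta\quad\text{on }B_{1/2}.\tag{9}$$
On $B_{1/2}$, the Newtonian potential of $\mathbf 1_{B_{1/2}}\Delta e$ thus has $C^1$ norm at most $C\eta$. It differs from $e$ by a harmonic function with $L^1$ norm at most $C\eta$. Hence
$$|e(0)|+|\nabla e(0)|\le C\eta.$$

Let $A=\nabla w(0)$ and $\xi=\partial_i\partial_lw(0)$. The Christoffel identity
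$$\partial_kw\cdot\partial_i\partial_lw=\partial_ie_{lk}+\partial_le_{ik}-\partial_ke_{il}$$
gives $|A^T\xi|\le C\eta$. Also $|AA^T-I|=2|e(0)|\le C\eta$, and $|\xi|^2\le C\eta$ by (9). Therefore
$$|\xi|^2=|A^T\xi|^2-\xi\cdot(AA^T-I)\xi\le C\eta^2 .$$
Together with (9), this gives $|\nabla^2w(0)|^2\le C\min(\eta,\eta^2)$.

Finally $|e|\le d+d^2$, so $\eta\le C(\varepsilon+\varepsilon^2)$ with $\varepsilon=\|d\|_{L^2(B_1)}$. Using $\eta^2$ if $\varepsilon\le1$ and $\eta$ otherwise, we get $\min(\eta,\eta^2)\le C\varepsilon^2$. This is (8). ∎

## 5. The lower bound

**Rescaling.** Let $\Phi_\delta(s,t)=\Phi(s,\delta t)$. For admissible $v_\delta$, define on $\Omega$
$$u_\delta=(v_\delta-\mathrm{id})\circ\Phi_\delta,\qquad F_\delta=(\nabla v_\delta)\circ\Phi_\delta,\qquad E_\delta=E(F_\delta).$$
Then
$$\partial_\alpha u_\delta=(F_\delta-I)(a_\alpha+\delta t\,\partial_\alpha n),\qquad\partial_tu_\delta=\delta(F_\delta-I)n,\tag{10}$$
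and
$$\delta^{-3}J_\delta(v_\delta)=\int_\Omega\delta^{-2}W(E_\delta)\,j(s,\delta t)-L_\delta,\qquad L_\delta=\int_\Omega\Big(f+\frac t\delta g\Big)\cdot u_\delta\;j(s,\delta t).$$
Integrating the term $\delta^{-1}t\,j_0\,g\cdot u_\delta$ by parts in $t$ gives
$$L_\delta=\int_\Omega\big[j(s,\delta t)f+t^2(j_1+\delta tj_2)g\big]\cdot u_\delta+\int_\Omega\frac{1-t^2}2\,j_0\,g\cdot(F_\delta-I)n.\tag{11}$$
Hence $L_\delta\to\mathcal L(y,R)$ whenever $u_\delta\rightharpoonup y-\phi$ and $F_\delta\rightharpoonup R$ in $L^2(\Omega)$, with $y$ and $R$ independent of $t$.

We now prove $\liminf\delta^{-3}m_\delta\ge m$. Since $J_\delta(\mathrm{id})=0$, we may choose a sequence $\delta\to0$ and admissible $v_\delta$ such that $J_\delta(v_\delta)\le0$ and $\delta^{-3}J_\delta(v_\delta)$ tends to this lower limit.

**Step 1: weak limits.** We have $u_\delta=0$ on $\gamma_0\times(-1,1)$. So Poincaré's inequality, (7), (10) and (11) give
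$$\|u_\delta\|_{H^1}+|L_\delta|\le C\|F_\delta-I\|\le C(1+\|E_\delta\|).$$
By (1), $c\delta^{-2}\|E_\delta\|^2\le L_\delta$, and hence $\|E_\delta\|\le C\delta$. Along a subsequence,
$$u_\delta\rightharpoonup y-\phi\ \text{ in }H^1(\Omega),\qquad F_\delta\rightharpoonup R\ \text{ and }\ E_\delta/\delta\rightharpoonup E_0\ \text{ in }L^2(\Omega).$$
By (10), $y$ is independent of $t$ and $\nabla y=R\nabla\phi$. Also $y=\phi$ on $\gamma_0$.

**Step 2: interior compactness.** The set $\omega'=N\setminus(\partial\omega\setminus\gamma_0)$ is open and contains $\omega\cup\gamma_0$. Extend $v_\delta$ by the identity to $U=\Phi(\omega'\times(-\delta,\delta))$. By the clamping condition, the extension is in $H^1(U)$, and $\|E(\nabla v_\delta)\|_{L^2(U)}\le C\delta^{3/2}$. Accordingly, extend $F_\delta$ and $R$ by $I$, and $E_\delta$ and $E_0$ by $0$. Let $w_\delta$ be the harmonic map of Lemma 1, and put $A_\delta=(\nabla w_\delta)\circ\Phi_\delta$.

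Fix a disc $B\Subset\omega'$ and $\tau\in(0,1)$, and let $O=B\times(-\tau,\tau)$. In Steps 2 and 3, constants may depend on $O$. Since $\Phi$ is bi-Lipschitz, $\Phi_\delta(O)\subset U_{c\delta}$. Lemma 1 with $r=c\delta$ and the chain rule give, in $L^2(O)$,
$$\|F_\delta-A_\delta\|\le C\delta,\qquad\|\partial_\alpha A_\delta\|\le C,\qquad\|\partial_tA_\delta\|\le C\delta .$$
Let $\bar A_\delta(s)$ be the mean of $A_\delta(s,\cdot)$ over $(-\tau,\tau)$. By Poincaré's inequality in $t$, we can write
$$F_\delta=\bar A_\delta+\delta G_\delta,\qquad\|\bar A_\delta\|_{H^1(B)}+\|G_\delta\|_{L^2(O)}\le C.\tag{12}$$
By Rellich's theorem, $\bar A_\delta$ and $F_\delta$ converge to $R$ strongly in $L^2(O)$. As $O$ is arbitrary, $R$ is independent of $t$ and belongs to $H^1_{\rm loc}(\omega')$. By (7), $R\in SO(3)$ a.e.

**Step 3: the limit strain.** Let $G$ be a weak limit point of $G_\delta$ in $L^2(O)$. By (12),
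$$E_\delta/\delta=E(\bar A_\delta)/\delta+\operatorname{sym}(\bar A_\delta^TG_\delta)+\tfrac\delta2G_\delta^TG_\delta .$$
The first term on the right is independent of $t$, and the last tends to zero in $L^1(O)$. Differentiating in $t$ and passing to the limit in distributions shows that $E_0-\operatorname{sym}(R^TG)$ is independent of $t$.

Equality of the mixed derivatives of $v_\delta\circ\Phi_\delta$ reads, after division by $\delta$,
$$\partial_t\big(G_\delta a_\alpha+tF_\delta\,\partial_\alpha n\big)=\partial_\alpha(F_\delta n).$$
In the limit, $\partial_t(Ga_\alpha)=(\partial_\alpha R)n$. Combining the two facts, $a_\alpha\cdot E_0a_\beta-t\Gamma_{\alpha\beta}$ is independent of $t$ on every $O$. Hence, for some symmetric matrix field $\Sigma$,
$$a_\alpha\cdot E_0a_\beta=t\,\Gamma_{\alpha\beta}(s)+\Sigma_{\alpha\beta}(s)\quad\text{a.e. in }\Omega.\tag{13}$$

Since $E_0\in L^2(\Omega)$, (13) forces $\Gamma\in L^2(\omega)$. Since $P=0$, (2) then gives $R\in H^1(\omega)$. Finally, $R-I\in H^1_{\rm loc}(\omega')$ vanishes outside $\omega$, so its trace on $\gamma_0$ is zero. Thus $(y,R)\in\mathcal A_0$.

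**Step 4: the energy.** Let $\chi_\delta$ be the indicator function of $\{|E_\delta|\le\sqrt\delta\}$. It tends to $1$ in measure, so $\chi_\delta E_\delta/\delta\rightharpoonup E_0$ in $L^2(\Omega)$. By (1), $W(E_\delta)\ge(1-o(1))\,Q(\chi_\delta E_\delta)$ uniformly on $\Omega$. Weak lower semicontinuity, (3) and (13) give
$$\liminf\int_\Omega\delta^{-2}W(E_\delta)\,j(s,\delta t)\ge\int_\Omega j_0Q(E_0)\ge\int_\Omega q(t\Gamma+\Sigma)\ge\tfrac23\int_\omega q(\Gamma).$$
With (11) and (4), we conclude that $\liminf\delta^{-3}m_\delta\ge\mathcal I(y,R)\ge m$.

## 6. The upper bound

**Lemma 2.** *Let $k\in\{1,2\}$ and $u\in H^k(\mathbb R^2)$. Suppose that $u$, and also $\nabla u$ if $k=2$, has zero trace on $\gamma_0$. Then there are smooth functions $u^\delta$, vanishing near $\gamma_0$, such that*
$$\|u^\delta-u\|_{H^k}+\delta^{-1}\|u^\delta-u\|_{H^{k-1}}+\delta\|u^\delta\|_{W^{k,\infty}}\to0.\tag{14}$$

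*Proof.* Let $\rho_\delta$ be a standard even mollifier supported in $B(0,\delta)$. For $h\in L^2(\mathbb R^2)$, Cauchy–Schwarz gives
$$\delta\|\rho_\delta*h\|_\infty\le C\sup_x\|h\|_{L^2(B(x,\delta))}\to0.$$
For $h\in H^1(\mathbb R^2)$, we have $\|\rho_\delta*h-h\|=o(\delta)$ by density: this norm is always at most $C\delta\|\nabla h\|$, and it is $O(\delta^2)$ for $h\in C_c^\infty$. So $\rho_\delta*u$ satisfies (14). It remains to correct it near $\gamma_0$.

Let $T_r$ be the $r$-neighbourhood of $\gamma_0$ in $\mathbb R^2$. If $h\in H^1(\mathbb R^2)$ vanishes on $\gamma_0$ and $r$ is small, then
$$\|h\|_{L^2(T_r)}\le Cr\|\nabla h\|_{L^2(T_{2r})}.\tag{15}$$
To see this, let $x\in\gamma_0$ and let $\bar h$ be the mean of $h$ on $B=B(x,2r)$. As $\gamma_0$ has finitely many components, $\gamma_0\cap B(x,r)$ has length at least $r$ for small $r$, uniformly in $x$. The scaled trace and Poincaré inequalities give
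$$r|\bar h|^2\le\int_{\gamma_0\cap B(x,r)}|h-\bar h|^2\le Cr\int_B|\nabla h|^2.$$
Hence $\int_B|h|^2\le Cr^2\int_B|\nabla h|^2$. Summing over a maximal $r$-separated set of points $x\in\gamma_0$ proves (15).

Choose a smooth $\psi_\delta$ equal to $1$ on $T_{2\delta}$ and to $0$ outside $T_{3\delta}$, with $|\nabla^i\psi_\delta|\le C\delta^{-i}$ for $i\le2$. Applying (15) at most $k$ times gives
$$\|\psi_\delta u\|_{H^k}+\delta^{-1}\|\psi_\delta u\|_{H^{k-1}}\le C\|\nabla^ku\|_{L^2(T_{12\delta})}\to0 .$$
Set $u^\delta=\rho_\delta*(u-\psi_\delta u)$, which vanishes on $T_\delta$. The correction $\rho_\delta*(\psi_\delta u)$ contributes to (14) at most a constant times the left side of the last display. ∎

**The deformation.** Fix $(y,R)\in\mathcal A_0$ and $\theta\in C_c^\infty(\omega;\mathbb R^3)$. Put $p=y-\phi$ and $b=(R-I)n$. Since $\nabla p=(R-I)\nabla\phi$, we have $p\in H^2(\omega)$ and $b\in H^1(\omega)$, and $p,\nabla p,b$ vanish on $\gamma_0$. Extend $p$ and $b$ to $\mathbb R^2$. Let $p^\delta$ and $b^\delta$ be given by Lemma 2 with $k=2$ and $k=1$ respectively. Define
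$$v_\delta\circ\Phi=\Phi+p^\delta+s_3b^\delta+\tfrac12s_3^2\,\theta .$$
This map is $C^1$ and satisfies the clamping condition. We use the notation $u_\delta,F_\delta,E_\delta$ of §5.

**Admissibility.** Put $R_\delta=I+(\nabla p^\delta\,|\,b^\delta)M^{-1}$ on $N$. Since $R=I+(\nabla p\,|\,b)M^{-1}$ on $\omega$, (14) gives
$$\|R_\delta-R\|_{L^2(\omega)}=o(\delta),\qquad\delta\|\nabla R_\delta\|_{L^\infty(N)}\to0.$$
For $s\in\omega$, average $|R_\delta(s)-R(s')|$ over $s'\in\omega\cap B(s,\delta)$. This set has area at least $c\delta^2$, because $\omega$ is Lipschitz. We obtain
$$\sup_\omega\operatorname{dist}(R_\delta,SO(3))\le\delta\|\nabla R_\delta\|_{L^\infty(N)}+C\delta^{-1}\|R_\delta-R\|_{L^2(\omega)}\to0.\tag{16}$$
Differentiating the definition of $v_\delta$ gives
$$(F_\delta-R_\delta)\,\nabla\Phi(s,\delta t)=\delta t\,\Big(\nabla b^\delta-(R_\delta-I)\nabla n+\tfrac12\delta t\,\nabla\theta\ \Big|\ \theta\Big).\tag{17}$$
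The right side tends to zero uniformly, by (14) and (16). So $\operatorname{dist}(F_\delta,SO(3))\to0$ uniformly. Hence $v_\delta$ is admissible for small $\delta$, and $E_\delta\to0$ uniformly.

**The energy.** We have $\partial_\alpha b-(R-I)\partial_\alpha n=(\partial_\alpha R)n$. So (17) and $\|R_\delta-R\|=o(\delta)$ give
$$\frac{F_\delta-R}\delta\to G:=t\,\big((\partial_1R)n\,\big|\,(\partial_2R)n\,\big|\,\theta\big)M^{-1}\quad\text{in }L^2(\Omega).$$
Since $F_\delta$ is uniformly bounded,
$$\frac{E_\delta}\delta=\operatorname{sym}\Big[\Big(\frac{F_\delta+R}2\Big)^T\,\frac{F_\delta-R}\delta\Big]\to\operatorname{sym}(R^TG)\quad\text{in }L^2(\Omega).$$
Because $n\cdot K_\alpha n=0$, we have $j_0Q(\operatorname{sym}(R^TG))=t^2\mathcal Q(\Gamma,R^T\theta)$. Also $u_\delta\to y-\phi$ in $L^2(\Omega)$. By (1) and (11),
$$\limsup_{\delta\to0}\frac{m_\delta}{\delta^3}\le\lim_{\delta\to0}\frac{J_\delta(v_\delta)}{\delta^3}=\tfrac23\int_\omega\mathcal Q(\Gamma,R^T\theta)-\mathcal L(y,R).$$
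Let $\theta\to R\,\ell\Gamma$ in $L^2(\omega)$. By (3), the right side tends to $\mathcal I(y,R)$. Taking the infimum over $\mathcal A_0$ and using (4) gives $\limsup\delta^{-3}m_\delta\le m$.

Together with §§3 and 5, this proves the theorem. ∎
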